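# A short proof of Korotyaev's bound for the determinant of a third order operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev proved that the Fredholm determinant of a third order operator with coefficients supported in $[0,\gamma]$ satisfies $|D(k)|\le 48e^{2\gamma|k|}$ outside an explicit disc. We give a one-page proof of the stronger bound $|D(k)|\le\frac65e^{\sqrt3\gamma|k|}$ outside the same disc. One inequality for a Volterra operator gives both the analytic continuation and the bound, in all directions at once. We also show that $\sqrt3$ is optimal, and we improve the resulting bound on the number of resonances.

## 1. Introduction

Let $\partial=-i\,d/dx$. Let $p,p',q\in L^2(\mathbb R)$ be supported in $[0,\gamma]$, and put $w=q-ip'$. Consider
$$
H=\partial^3+p\partial+\partial p+q=\partial^3+2p\partial+w
$$
on $L^2(\mathbb R)$. Let $\chi$ be the indicator function of $[0,\gamma]$. For $k$ in the sector $\mathbb K_+=\{0<\arg k<\pi/3\}$, set
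$$
Y(k)=(2p\partial+w)(\partial^3-k^3)^{-1}\chi,\qquad D(k)=\det(I+Y(k)).
$$
This is the function $D_+$ of [7]. The zeros of its analytic continuation are the *resonances* of $H$. As in [7], put
$$
C_*=2\sqrt\gamma\,\bigl(\|w\|_2+2\|p\|_2\bigr),\qquad r_*=\max\{\tfrac43C_*,1\}.
$$

### Known results

Korotyaev showed that $D$ continues analytically to $\mathbb C\setminus\{0\}$, with a pole of order $m\le3$ at the origin [7, Theorem 1.1]. His main result [7, Theorem 1.3] is
$$
|D(k)|\le 48\,e^{2\gamma|k|}\qquad(|k|\ge r_*). \tag{K}
$$
For the number $\mathcal N(r)$ of zeros of $D$ in $|k|<r$, counted with multiplicity, [7, Corollary 1.4] states that
$$
\mathcal N(r)\le 16+m\log2+\frac{6\gamma r}{\log 2}\qquad(r\ge r_*). \tag{K$'$}
$$

The only proof of (K) that I know is the original one, in Sections 2–5 of [7]. It has four stages:

1. Continue $Y$ in trace norm from sector to sector.
2. Estimate $D$, a companion determinant and the perturbed resolvent in the physical sectors.
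3. Express $D$ in three further sectors through determinants of sizes $1\times1$, $2\times2$ and $3\times3$, and estimate these entry by entry.
4. Cover the rest of the plane by a reflection symmetry.

Badanin and Korotyaev [1] later used the same scheme for fourth order operators.

### What is new

Let $k_j=e^{2\pi ij/3}k$, $j=0,1,2$, be the cube roots of $k^3$. Define
$$
h(k)=\max_{j=0,1,2}\operatorname{Im}(k_2-k_j),\qquad
\varepsilon(k)=\frac{2\|p\|_1}{|k|}+\frac{\|w\|_1}{|k|^2}.
$$
The roots form an equilateral triangle of side $\sqrt3|k|$, so $0\le h(k)\le\sqrt3|k|$.

**Theorem.** *The function $D$ continues analytically to $\mathbb C\setminus\{0\}$, and*
$$
|D(k)-1|\le\tfrac13\,\varepsilon(k)\,e^{\varepsilon(k)+\gamma h(k)}\qquad(k\ne0). \tag{1}
$$
*In particular, for $|k|\ge r_*$,*
$$
|D(k)-1|\le\tfrac15e^{\gamma h(k)}\qquad\text{and}\qquad|D(k)|\le\tfrac65e^{\sqrt3\gamma|k|}. \tag{2}
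$$

This contains (K), with the same hypotheses and the same radius $r_*$. The proof uses none of the four stages above, and it allows complex $p$ and $q$.

The idea is that for $k\in\mathbb K_+$ only one root, $k_2$, lies in the lower half-plane. Hence $Y$ is a Volterra operator plus an operator of rank one, and $D$ is given by a scalar series. In each term the exponentials telescope, so the series converges and is easy to bound for every $k\ne0$.

Splitting off a Volterra operator to compute a determinant is a classical device; see Gohberg, Goldberg and Kaashoek [5, Chapter IX] and Gesztesy and Makarov [4]. It yields the Jost–Pais formula [6], whose analogue for operators of arbitrary order is due to Östensson and Yafaev [8]. Volterra equations for third order Jost solutions are also standard [3, 10]. The contribution here is the short proof of (K) based on this device, together with the explicit estimate (1) and its optimal exponent. No result from these works, or from [7], is assumed.

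## 2. Proof of the theorem

We use two textbook facts about trace class operators $A,B$ [9, Theorems 3.5 and 3.7]:
$$
\det\bigl((I+A)(I+B)\bigr)=\det(I+A)\det(I+B),\qquad
\det(I+A)=\prod_n(1+\lambda_n).
$$
Here $\lambda_n$ are the nonzero eigenvalues of $A$, repeated according to algebraic multiplicity.

For completeness, we recall why $Y(k)$ is trace class for $k\in\mathbb K_+$. It is a sum of two operators $f\,g(\partial)\chi$, where $f\in L^2$ and $g(\xi)=\xi^l/(\xi^3-k^3)$, $l=0,1$. Since $g\in L^1\cap L^\infty$, we can write $g=g_1g_2$ with $g_1,g_2\in L^2\cap L^\infty$. The factors $f\,g_1(\partial)$ and $g_2(\partial)\chi$ have square integrable kernels, so their product is trace class.

**Step 1: a series defined for all $k\ne0$.** For $x\in(0,\gamma)$ put
$$
a_j(x)=\frac{i\,(2k_jp(x)+w(x))}{3k_j^2},\qquad
(Tf)(x)=\int_0^x\sum_{j=0}^2a_j(x)\,e^{i(k_j-k_2)(x-y)}f(y)\,dy .
$$
Let $\rho=2|p|/|k|+|w|/|k|^2$. Then $|a_j|\le\rho/3$ and $\int\rho=\varepsilon$, and the kernel of $T$ is bounded in modulus by $\rho(x)e^{h(x-y)}$. So for $f\in L^1(0,\gamma)$ and $n\ge0$,
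$$
\|T^nf\|_1\le\int_{0<x_0<\dots<x_n<\gamma}\rho(x_n)\cdots\rho(x_1)\,e^{h(x_n-x_0)}|f(x_0)|\,dx_0\cdots dx_n
\le e^{\gamma h}\,\frac{\varepsilon^n}{n!}\,\|f\|_1. \tag{3}
$$
Thus $T$ has no nonzero eigenvalue on $L^1(0,\gamma)$, and its Neumann series inverts $I+T$ there. Define
$$
F(k)=1-\int_0^\gamma(I+T)^{-1}a_2\,dx=1-\sum_{n\ge0}(-1)^n\int_0^\gamma T^na_2\,dx. \tag{4}
$$
Each term is analytic in $k\neq0$, and by (3) the series converges locally uniformly. Hence $F$ is analytic in $\mathbb C\setminus\{0\}$. Since $\|a_2\|_1\le\varepsilon/3$, summing (3) gives
$$
|F-1|\le\tfrac13\,\varepsilon\, e^{\varepsilon+\gamma h}.
$$

**Step 2: $D=F$ on $\mathbb K_+$.** Let $k\in\mathbb K_+$. Since $Y=\chi Y\chi$, we may compute its determinant on $L^2(0,\gamma)$. Partial fractions give
$$
(2p\partial+w)(\partial^3-k^3)^{-1}=\sum_{j=0}^2\frac{2k_jp+w}{3k_j^2}\,(\partial-k_j)^{-1}.
$$
The kernel of $(\partial-z)^{-1}$ is $i\,\mathbf 1_{y<x}\,e^{iz(x-y)}$ if $\operatorname{Im}z>0$, and $i(\mathbf 1_{y<x}-1)e^{iz(x-y)}$ if $\operatorname{Im}z<0$. The roots $k_0,k_1$ lie in the upper half-plane and $k_2$ lies in the lower one. So $Y$ has the kernel
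$$
\mathbf 1_{y<x}\sum_{j=0}^2a_j(x)e^{ik_j(x-y)}-a_2(x)e^{ik_2(x-y)}.
$$
Multiplication by $e^{ik_2x}$ is bounded and invertible on $L^2(0,\gamma)$, and the last formula says that
$$
e^{-ik_2x}\,Y\,e^{ik_2x}=T-P,\qquad\text{where}\quad Pf=a_2\int_0^\gamma f\,dy .
$$
In particular, $T$ is trace class on $L^2(0,\gamma)$. It has no nonzero eigenvalue there, because $L^2(0,\gamma)\subset L^1(0,\gamma)$. Hence $\det(I+T)=1$, and $I+T$ is invertible on $L^2(0,\gamma)$, its inverse being the restriction of the inverse on $L^1(0,\gamma)$. As $P$ has rank at most one,
$$
D=\det(I+T)\,\det\bigl(I-(I+T)^{-1}P\bigr)=1-\int_0^\gamma(I+T)^{-1}a_2\,dx=F .
$$
So $F$ is the analytic continuation of $D$, and (1) holds.

**Step 3: the constants.** Let $|k|\ge r_*$. Since $|k|\ge1$, the Cauchy–Schwarz inequality gives
$$
\varepsilon\le\frac{\sqrt\gamma\,(2\|p\|_2+\|w\|_2)}{|k|}=\frac{C_*}{2|k|}\le\frac38 .
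$$
Therefore $\frac13\varepsilon e^{\varepsilon}\le\frac{\varepsilon}{3(1-\varepsilon)}\le\frac15$, and (2) follows from (1). $\qquad\blacksquare$

## 3. Complements

The proof of (K) is complete. This section gives three further consequences of the series (4).

**Proposition 1.** *The function $k^2D(k)$ is entire. Thus $m\le2$.*

The corresponding double pole of the scattering data is known for smooth coefficients; see Charlier and Lenells [2].

*Proof.* We have $\sum_jk_j^{-1}=\sum_jk_j^{-2}=0$. Expanding the exponentials, we see that $\sum_jk_j^{-1}e^{ik_jt}$ and $\sum_jk_j^{-2}e^{ik_jt}$ are bounded for $0<|k|\le1$ and $0\le t\le\gamma$. For these $k$ the kernel of $T$ is therefore bounded by $C(|p(x)|+|w(x)|)$, with $C$ independent of $k$.

Repeating (3) with this majorant shows that $(I+T)^{-1}$ is uniformly bounded on $L^1(0,\gamma)$ for $0<|k|\le1$. Since $\|a_2\|_1=O(|k|^{-2})$, formula (4) gives $D(k)=O(|k|^{-2})$ as $k\to0$. $\qquad\blacksquare$

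**Proposition 2.** *For $r\ge r_*$ we have $\mathcal N(r)\le5+5\gamma r$. In particular, (K$'$) holds.*

*Proof.* The function $h$ is a maximum of real linear forms, so it is subadditive and positively homogeneous. It vanishes on the positive real axis. Writing $h(k)=\operatorname{Im}k_2+\max_j(-\operatorname{Im}k_j)$, we find
$$
\frac1{2\pi}\int_0^{2\pi}h(e^{i\theta})\,d\theta=\frac3{2\pi}\int_{-\pi/3}^{\pi/3}\cos t\,dt=\frac{3\sqrt3}{2\pi}.
$$

Apply Jensen's formula to $k^2D(k)$ in the disc with centre $r$ and radius $4r$. At the centre, (2) gives $|D(r)|\ge\frac45$. On the boundary $k=r+4re^{i\theta}$ we have $|k|\ge r_*$ and $h(k)\le4r\,h(e^{i\theta})$, so
$$
|D(k)|\le\tfrac65\exp\bigl(4\gamma r\,h(e^{i\theta})\bigr).
$$
The mean of $\log|k|$ over this circle is $\log(4r)$. Each zero in $|k|<r$ lies within $2r$ of the centre, so it contributes at least $\log 2$ to Jensen's sum. Hence
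$$
\mathcal N(r)\log2\le2\log4+\log\tfrac65-\log\tfrac45+4\gamma r\cdot\frac{3\sqrt3}{2\pi}
=\log24+\frac{6\sqrt3}{\pi}\,\gamma r .
$$
Both $\log24$ and $6\sqrt3/\pi$ are less than $5\log2$. $\qquad\blacksquare$

**Proposition 3.** *The exponent $\sqrt3$ in (2) is optimal. Indeed, for $p=0$ and $q=\chi$,*
$$
D(-s)=-\frac{e^{\sqrt3\gamma s}}{27s^6}\bigl(1+O(s^{-2})\bigr)\qquad(s\to+\infty).
$$

*Proof.* For $k=-s$ we have $i(k_1-k_2)=h=\sqrt3\,s$ and $\operatorname{Re}\,i(k_0-k_2)=h/2$. On $(0,\gamma)$ the functions $a_j=i/(3k_j^2)$ and $\rho=s^{-2}$ are constant, and $a_1a_2=-1/(9s^4)$. Put
$$
J=\int_{0<y<x<\gamma}e^{h(x-y)}\,dy\,dx=\frac{e^{\gamma h}-1-\gamma h}{3s^2}.
$$
In (4), the constant $1$ and the term $n=0$ are bounded. The term $n=1$ contributes
$$
\int_0^\gamma Ta_2\,dx=a_1a_2J+O(e^{\gamma h/2})=-\frac{e^{\gamma h}}{27s^6}+O(e^{\gamma h/2}).
$$
For $n\ge2$, integrating out $x_1,\dots,x_{n-1}$ in the middle expression of (3) gives
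$$
\|T^na_2\|_1\le\frac{J}{3s^4}\cdot\frac{(\gamma/s^2)^{n-1}}{(n-1)!}.
$$
These terms sum to $O(s^{-8}e^{\gamma h})$. $\qquad\blacksquare$
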